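\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PE}{\mathbf{P}_{\mathcal E}}
\newcommand{\EEE}{\mathbf{E}_{\mathcal E}}
\newcommand{\EQ}{\mathbf{E}_{\mathbf Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Life periods of branching processes with immigration in arbitrary and in correlated Gaussian environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a branching process with geometric reproduction and immigration stopped at zero, assuming no independence in the environment. For every environment and every immigration mean $\gamma\neq1$ we give a necessary and sufficient condition for the life period to obey Zubkov's law. In a stationary Gaussian environment whose partial sums have variance $2\beta^2\log n$ with $\beta^2<2$, Zubkov's exponent $1-\gamma$ is replaced by its Knizhnik--Polyakov--Zamolodchikov transform $(1-\gamma)(1+\gamma\beta^2/2)$. For $\beta^2>2$ the life period is finite whatever the immigration mean. For fractional Gaussian noise with Hurst index $H$ its tail has order $n^{H-1}$ for all $\gamma$.
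\end{abstract}

\section{Introduction and statement of main results}

This paper concerns a population that reproduces in a changing environment and receives immigrants until it dies out. The environment is a sequence $\mathcal E=(X_1,X_2,\ldots)$ of real numbers or of possibly dependent random variables. Given $\mathcal E$, the members of generation $n-1$ reproduce independently according to a generating function $F_n$ with mean $e^{X_n}$. Let $T_n$ be the total number of their children and $\eta_n$ the number of immigrants available at time $n$. The population size and the \emph{life period} are
\[
W_n:=(T_n+\eta_n)I\{T_n>0\},\qquad \zeta:=\min\{n\geq1:W_n=0\}.
\]
We write $Z_n$ for the process with one ancestor and no immigration, $\PE$ for the probability given $\mathcal E$, and $\PP$ for the annealed probability. The following two assumptions are in force throughout.

\textbf{Hypothesis A1}. Reproduction is geometric: $F_n(s)=\left(1+e^{X_n}(1-s)\right)^{-1}$.

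\textbf{Hypothesis A2}. The $\eta_n$ are i.i.d.\ with generating function $G$, mean $\gamma\in(0,\infty)$ and finite variance. The initial size $W_0\geq1$ has finite mean $w_0$. These variables are independent of each other, of $\mathcal E$ and of the reproduction.

This is the model of Dyakonova, Li, Vatutin and Zhang \cite{DLVZ}, where the $X_n$ are i.i.d. Their immigration laws are random, but after averaging they act as a single law $G$.

Put $S_0:=0$, $S_n:=X_1+\dots+X_n$, $A_{-1}:=0$ and
\[
a_n:=e^{-S_n},\qquad A_n:=a_0+\dots+a_n,\qquad r_n:=a_n/A_n .
\]
Then
\begin{equation}\label{low}
\PE(\zeta>n)\geq\PE(Z_n>0)=1/A_n .
\end{equation}

Two kinds of behaviour are known. In the constant environment $X_n\equiv0$, the tail of $\zeta$ has order $n^{\gamma-1}$ if $\gamma<1$, and $\zeta$ may be infinite if $\gamma>1$. We call this Zubkov's law \cite{Zub}. In a critical i.i.d.\ environment the exponent does not depend on the immigration at all \cite{DLVZ}. Our aim is to find out which environments lead to which behaviour, and what lies in between. The first result holds in every environment.

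\begin{theorem}\label{T1}
Fix any sequence $\mathcal E$.

1) If $\gamma<1$, then $\PE(\zeta>n)\leq w_0\,\PE(Z_n>0)^{1-\gamma}$ for all $n$.

2) If $\gamma\neq1$, the finite limit
\[
h:=\lim_{n\to\infty}A_n^{\max(1-\gamma,\,0)}\,\PE(\zeta>n)
\]
exists, and
\[
h>0\quad\text{if and only if}\quad\sum_{n}r_n^{\,1+|1-\gamma|}<\infty .
\]
\end{theorem}

Now let $\{X_n\}$ be a stationary centred Gaussian sequence, so that the process is critical, and put $v(n):=\Var S_n$. We consider two classes of such environments.

\textbf{Hypothesis A3}. For some $\beta>0$ the sequence $v(n)-2\beta^2\log n$ has a finite limit.

\textbf{Hypothesis A4}. The sequence $v(n)$ is nondecreasing, and $\{X_n\}$ has a spectral density satisfying $\varphi(\omega)\geq c|\omega|^{1-2\alpha}$ on $[-\pi,\pi]$ for some $c>0$ and $\alpha\in(0,1/2]$.

The notation $x_n\asymp y_n$ means that $x_n/y_n$ is bounded away from $0$ and $\infty$.

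\begin{theorem}\label{T2}
Let Hypothesis A3 hold with $\beta^2<2$.

1) If $\gamma<1$, there is a constant $C\in(0,\infty)$ such that, as $n\to\infty$,
\[
\PP(\zeta>n)\sim Cn^{-\theta},\qquad \theta:=(1-\gamma)\left(1+\frac{\gamma\beta^2}{2}\right),
\]
whereas $\PE(\zeta>n)=n^{-(1-\gamma)(1+\beta^2/2)+o(1)}$ a.s.

2) If $\gamma>1$, then $\PE(\zeta=\infty)>0$ a.s.
\end{theorem}

In terms of Zubkov's exponent $q=1-\gamma$ we have $\theta=(1+\beta^2/2)q-\beta^2q^2/2$. This is the one-dimensional Knizhnik--Polyakov--Zamolodchikov relation \cite{BS,RV}. The picture changes at $\beta^2=2$.

\begin{theorem}\label{T3}
Let Hypothesis A3 hold with $\beta^2>2$. Then $\zeta<\infty$ a.s.\ for every $\gamma$. If $\gamma<1-\sqrt2/\beta$, then
\[
\PP(\zeta>n)\asymp\PP(Z_n>0)\asymp n^{-1}.
\]
\end{theorem}

\begin{theorem}\label{T4}
Let Hypothesis A4 hold. Then $\PP(\zeta>n)\asymp\PP(Z_n>0)$ for every $\gamma$. If $v(n)=\sigma^2n^{2H}$ with $\sigma>0$ and $H\in(0,1)$, then both probabilities have order $n^{H-1}$.
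\end{theorem}

\begin{example}
The spectral density $\beta^2|\sin(\omega/2)|$ gives $v(n)=4\beta^2\sum_{j=1}^n(2j-1)^{-1}$, so Hypothesis A3 holds. Here the logarithm $S_n$ of the quenched mean of $Z_n$ is a $1/f$ noise. Fractional Gaussian noise, for which $v(n)=\sigma^2n^{2H}$, satisfies Hypothesis A4 with $\alpha=\min(H,1/2)$.
\end{example}

\begin{example}
Let $G(s)=(1+s)/2$. The tail exponent of $\zeta$ is $1/2$ in the constant environment. Under Hypothesis A3 it is $1/2+\beta^2/8$ if $\beta^2<2$, and $1$ if $\beta^2>8$. For fractional Gaussian noise it is $1-H$. So, as the fluctuations of the environment grow, long life periods first become rarer and then more frequent.
\end{example}

Some cases are left open. Theorems \ref{T1} and \ref{T2} exclude $\gamma=1$, and the value $\beta^2=2$ is not treated. For $\beta^2>2$ and $\gamma\geq1-\sqrt2/\beta$ we do not find the exponent. Theorem \ref{T4} gives the order of the tail and not an equivalent.

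Life periods were investigated by Zubkov \cite{Zub} in a constant environment (see \cite{LZZ} for the stopped process), and in \cite{DLVZ} and \cite{LVZ} in critical and subcritical i.i.d.\ environments. The closest results for varying environments are those of Li, Sun and Wang \cite{LSW} and Wang \cite{Wang}, which build on the study of cutpoints in \cite{JLP}. They give series tests for returns to zero when exactly one immigrant arrives per generation and all offspring means are at least one. This falls under the case $\gamma=1$.

Without immigration, Aurzada, Devulder, Guillotin-Plantard and P\`ene \cite{ADGP} found $\PP(Z_n>0)$ up to a logarithmic factor in positively correlated Gaussian environments. Our estimates of this probability use Molchan's idea \cite{Mol} of taking increments of $\EE\log A_n$. Sharp results on the related persistence problem for fractional Brownian motion appear in \cite{Mon,SP}, and the second of these also refers to the inequality of Harg\'e used below. We know of no earlier result on critical life periods in strongly correlated environments.

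The time scale $A_n$ is suggested by the classical time change that turns a Feller diffusion with immigration into a squared Bessel process. The Gaussian shift in the proof of Theorem \ref{T2} is a standard device of Liouville theory \cite{DKRV}, and $\beta^2=2$ is the freezing point of log-correlated fields \cite{CLD}.

\section{Auxiliary statements}

We first work in a fixed environment. The positive constants $c,C$ may change from line to line and do not depend on that environment. We use the convention $x_+^{-p}:=x^{-p}I\{x>0\}$. Let
\[
R_n:=\PE(\zeta>n),\qquad f_n:=R_{n-1}-R_n,
\]
and, for $t\geq A_n$,
\[
s_n(t):=\frac{t-A_n}{t-A_{n-1}},\qquad N_n(t):=\EEE\left[s_n(t)^{W_n};\zeta>n\right].
\]
Hypothesis A1 gives $F_n(s_n(t))=s_{n-1}(t)$. Hence $\EEE s_n(t)^{Z_n}=1-1/t$, and taking $t=A_n$ proves (\ref{low}). It also follows that $Z_n$, given $Z_n>0$, has the law of a variable $\Gamma_n$ with
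\[
\PE(\Gamma_n=i)=r_n(1-r_n)^{i-1}\quad(i\geq1),\qquad \EEE s_n(t)^{\Gamma_n}=1-A_n/t .
\]
For the process with immigration we obtain
\begin{equation}\label{rec}
f_n=N_{n-1}(A_n),\qquad N_n(t)=\left(N_{n-1}(t)-f_n\right)G(s_n(t)),
\end{equation}
where $N_{n-1}(t)-f_n=\EEE[s_n(t)^{T_n};\zeta>n]$. Taking means gives
\begin{equation}\label{mean}
\EEE[a_nW_n]=w_0+\gamma\sum_{k=1}^na_kR_k .
\end{equation}

\begin{lemma}\label{Lgeo}
Given $\zeta>n$, each of $T_n$ and $W_n$ has the law of $\Gamma_n$ plus an independent nonnegative integer-valued variable. Consequently,
\begin{equation}\label{dom}
N_n(t)\leq N_{n-1}(t)-f_n\leq R_n(1-A_n/t),\qquad f_n\leq R_{n-1}r_n .
\end{equation}
\end{lemma}

\textbf{Proof}. A law $\nu$ on $\{1,2,\ldots\}$ has the stated form exactly when $\nu(i)(1-r_n)^{-i}$ is nondecreasing. The form is preserved by mixing and by adding $\eta_n$, so it suffices to consider $T_n$. Given $W_0=w$, the probability of $T_1=i$ is $\binom{w+i-1}{i}r_1^w(1-r_1)^i$. This settles $n=1$.

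Let $n\geq2$. By induction we may suppose that $W_{n-1}$ has the law of $\Gamma_{n-1}+j$, which is the law of $Z_{n-1}$ given $Z_{n-1}>j$. For $i\geq1$ the probability of $T_n=i$ is then proportional to
\[
(1-r_n)^i\,\PE(Z_{n-1}>j\mid Z_n=i).
\]
Given $Z_n=i$, the variable $Z_{n-1}$ has weights proportional to $\binom{w+i-1}{i}z^w$, $w\geq1$, with $z$ not depending on $i$. The ratio of the weights for $i+1$ and $i$ increases in $w$. So the conditional probability above is nondecreasing in $i$.

The inequalities (\ref{dom}) now follow from (\ref{rec}). For $f_1$ we use $N_0(t)\leq1-1/t$. $\square$

\medskip
Put $D_n(t):=N_n(t)(t-A_n)^{-\gamma}$ for $t>A_n$, and $D_n(t):=0$ otherwise. Define
\[
e_n(t):=D_n(t)-D_{n-1}(t)+f_n(t-A_{n-1})_+^{-\gamma}.
\]
This function vanishes for $t\leq A_{n-1}$, and by (\ref{rec})
\begin{equation}\label{en}
e_n(t)=\begin{cases}
(f_n-N_{n-1}(t))(t-A_{n-1})^{-\gamma},& A_{n-1}<t\leq A_n,\\
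(N_{n-1}(t)-f_n)\left(G(s_n(t))-s_n(t)^\gamma\right)(t-A_n)^{-\gamma},& t>A_n .
\end{cases}
\end{equation}
Since $N_{n-1}$ increases and $G(s)\geq s^\gamma$ by Jensen's inequality, we have $e_n\geq0$. Summing over $n$ gives, for $m<j$ and $t\leq A_j$, the basic identity
\begin{equation}\label{id}
\sum_{k=m+1}^jf_k(t-A_{k-1})_+^{-\gamma}=D_m(t)+\sum_{k=m+1}^je_k(t)\geq D_m(t).
\end{equation}

When $\gamma<1$ we write $q:=1-\gamma$, $b:=\pi/\sin\pi\gamma$ and
\[
h_n:=A_n^qR_n,\qquad U_n:=\frac1b\int_{A_n}^\infty(R_n-N_n(t))(t-A_n)^{-\gamma}dt .
\]

\begin{lemma}\label{LU}
Let $\gamma<1$.

1) We have $0<h_n\leq U_n\leq w_0$ and
\[
0\leq U_{n-1}-U_n=\frac1b\int_0^\infty e_n(t)\,dt\leq CU_{n-1}r_n^{1+q}.
\]

2) For every $\varepsilon>0$ there is $\delta>0$, the same for all environments, such that $|h_n-U_m|\leq\varepsilon$ whenever $U_m-U_n\leq\delta$ and $A_m\leq\delta A_n$.
\end{lemma}

\textbf{Proof}. 1) Recall that $\int_0^\infty x^{-\gamma}(1+x)^{-1}dx=b$. So $U_n\geq h_n$ by (\ref{dom}), and $U_0\leq w_0$ because $1-N_0(t)\leq w_0/t$. The function $(t-A_{n-1})_+^{-\gamma}-(t-A_n)_+^{-\gamma}$ is integrable with integral zero. This gives the formula for $U_{n-1}-U_n$.

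By Hypothesis A2, $G(s)-s^\gamma\leq C(1-s)^2$ on $[0,1]$. Hence (\ref{dom}) and (\ref{en}) yield
\[
\int_0^\infty e_n(t)\,dt\leq\frac{f_na_n^q}{q}+CR_n\int_0^\infty\frac{x}{A_n}\,\frac{a_n^2}{(x+a_n)^2}\,x^{-\gamma}dx\leq CR_{n-1}r_na_n^q .
\]
Since $R_{n-1}\leq U_{n-1}A_{n-1}^{-q}$, this proves the last bound if $r_n\leq1/2$. For $r_n>1/2$ the bound is trivial.

2) Define $y\geq0$ by $1+y=r_n\EEE[W_n\mid\zeta>n]$. Insert into (\ref{mean}) the bounds $R_k\leq w_0A_k^{-q}$ for $k\leq m$ and $R_k\leq U_mA_k^{-q}$ for $k>m$. As $\gamma a_kA_k^{-q}\leq A_k^\gamma-A_{k-1}^\gamma$, we get
\begin{equation}\label{y1}
h_n(1+y)\leq U_m+w_0(A_m/A_n)^\gamma .
\end{equation}
The independent summand in Lemma \ref{Lgeo} has mean $y/r_n$. For $t=A_n(1+x)$ we have $s_n(t)\geq e^{-r_n/x}$. Jensen's inequality therefore gives $N_n(t)\geq R_n\frac{x}{1+x}e^{-y/x}$, so that
\begin{equation}\label{y2}
U_n\leq h_nI(y),\qquad I(y):=\frac1b\int_0^\infty\left(1-\frac{x}{1+x}e^{-y/x}\right)x^{-\gamma}dx .
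\end{equation}
The function $I$ is strictly concave, with $I(0)=I'(0)=1$. Hence $I(y)/(1+y)$ decreases strictly from the value $1$.

If $U_m\leq\varepsilon$ there is nothing to prove, since $0<h_n\leq U_m$. Otherwise (\ref{y1}) and (\ref{y2}) give $I(y)/(1+y)\geq(U_m-\delta)/(U_m+w_0\delta^\gamma)$. This forces $y$ to be small when $\delta$ is small. It remains to note that $(U_m-\delta)/(1+y)\leq h_n\leq U_m$. $\square$

\medskip
The next statement is a capacity estimate.

\begin{lemma}\label{Lcap}
Let $p>1$ and $\sum r_j^p=\infty$. There are a constant $C_p$ and finite sets $J$ with arbitrarily large minimal element such that
\[
\sum_{j\in J}r_j^p\geq\frac12\qquad\text{and}\qquad\sum_{j\in J,\,j\geq k}\left(\frac{a_j}{A_j-A_{k-1}}\right)^p\leq C_p\quad\text{for all }k .
\]
\end{lemma}

\textbf{Proof}. Write $A_{k,j}:=a_k+\dots+a_j$. Take a distant block $K$ of consecutive indices with $1\leq\sum_Kr_j^p\leq2$, and put $P_k:=\sum_{j\in K,j\geq k}(a_j/A_{k,j})^p$. Since $A_j\leq A_k+A_{k,j}$,
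\[
r_k\frac{a_j}{A_{k,j}}\leq r_kr_j+\frac{a_ka_j}{A_jA_{k,j}}\qquad(k\leq j).
\]
If $a_j\leq a_k$, the last term is at most $r_ka_j/A_{k,j}$. For fixed $k$,
\[
\sum_{j\geq k:\,a_j\leq a_k}\left(\frac{a_j}{A_{k,j}}\right)^p\leq1+a_k^{p-1}\int_{a_k}^\infty x^{-p}dx=\frac p{p-1}.
\]
If $a_j>a_k$, the last term equals $r_ja_k/A_{k,j}$, and we sum over $k$ in the same way. Thus $\sum_Kr_k^pP_k\leq C_p/2$ for a suitable $C_p$.

Let $J:=\{k\in K:P_k\leq C_p\}$. Then $\sum_{K\setminus J}r_k^p\leq1/2$. For any $k$, the second sum in the statement is at most $P_{k'}$, where $k'$ is the first element of $J$ that is not less than $k$. $\square$

\begin{lemma}\label{Lkill}
Let $\gamma>0$ be arbitrary. Suppose that $0=j_0<j_1<\dots<j_L$ satisfy $A_{j_i}\geq4A_{j_{i-1}}$ and $r_{j_i}\geq\varepsilon$ for $1\leq i\leq L$. Then
\[
R_{j_L}\leq C\varepsilon^{-\gamma}\exp(-c\varepsilon^\gamma L).
\]
\end{lemma}

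\textbf{Proof}. Taking $m=0$ and $t=A_j$ in (\ref{id}), we find
\[
R_j\leq\frac{w_0}{A_j}+\sum_{k=1}^jf_k\left[\left(1-A_{k-1}/A_j\right)^{-\gamma}-1\right].
\]
Let $j=j_i$ and $j_{l-1}<k\leq j_l$. The bracket is at most $C4^{l-i}$ if $l<i$, and at most $\varepsilon^{-\gamma}$ if $l=i$. So the numbers $p_i:=R_{j_i}$ satisfy
\[
p_i\leq C\varepsilon^{-\gamma}\Big[4^{-i}+\sum_{l=1}^i4^{l-i}(p_{l-1}-p_l)\Big].
\]
For $1<z\leq2$ put $P:=\sum_{i=1}^Lz^ip_i$. Multiplying by $z^i$ and summing by parts gives $P\leq C\varepsilon^{-\gamma}[1+(z-1)P]$. For $z=1+c\varepsilon^\gamma$ with $c$ small, we conclude that $z^Lp_L\leq P\leq C\varepsilon^{-\gamma}$. $\square$

\medskip
From here on, constants in statements about Gaussian environments may depend on the law of the environment. We need two known results. For a centred Gaussian field $Y$ on $(0,1]$ with bounded covariance, put $\mathcal M_Y(dx):=\exp\left(Y(x)-\frac12\Var Y(x)\right)dx$.

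\begin{lemma}\label{Lgmc}
(see Section 2.1 in \cite{RV}, and \cite{Sh}) Let $I\subset(0,1]$ be an interval of positive length.

1) If the covariance of $Y$ is pointwise at most that of $Y'$, then $\EE\Psi(\mathcal M_Y(I))\leq\EE\Psi(\mathcal M_{Y'}(I))$ for $\Psi(x)=-\log x$, $\Psi(x)=x^{-1}$ and $\Psi(x)=x^p$, $p>1$.

2) Let $\beta^2<2$, and let $Y_n$ have covariance $-\beta^2\log(|x-y|+1/n)+O(1)$. Then $\sup_n\EE\mathcal M_{Y_n}(I)^p<\infty$ for $p=-1$ and for $1<p<2/\beta^2$.

3) If, in addition, these covariances converge almost everywhere, there is a random measure $\mathcal M$ such that $\int u\,d\mathcal M_{Y_n}\to\int u\,d\mathcal M$ in law for every bounded measurable $u$.
\end{lemma}

Point 1) is Kahane's convexity inequality. Point 2) holds for the martingale approximations of the chaos with kernel $\beta^2\log^+(1/|x-y|)$, by the moment theorems in \cite{RV} and Jensen's inequality. It carries over to $Y_n$ by point 1). Point 3) is Shamov's approximation theorem. To apply it, note that the covariance operators converge in Hilbert--Schmidt norm, and realize the fields by applying the square roots of these operators to one white noise. Point 2) supplies the uniform integrability.

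\begin{lemma}\label{LH}
(Harg\'e \cite{Ha}) Let $\xi$ be a centred Gaussian vector, and let $\QQ$ have a log-concave density with respect to its law. Then $\EQ\Psi(\xi-\EQ\xi)\leq\EE\Psi(\xi)$ for every convex $\Psi$.
\end{lemma}

Suppose now that Hypothesis A3 holds. For $0\leq j,k\leq n$ put
\[
\bar S_n:=\frac1n\sum_{i=1}^nS_i,\qquad Y_{n,k}:=\bar S_n-S_k,\qquad C_n(j,k):=\Cov(Y_{n,j},Y_{n,k}).
\]
With $\bar v_k:=\frac1n\sum_{i=1}^nv(|i-k|)$ we have $2C_n(j,k)=\bar v_j+\bar v_k-\frac1n\sum_{i=1}^n\bar v_i-v(|j-k|)$. Let $g(x):=\int_0^1\log|x-y|\,dy$. Then $\bar v_k=v(n)+2\beta^2g(k/n)+o(1)$ uniformly in $k$. Hence, uniformly in $j$ and $k$,
\begin{align}
C_n(j,k)&=\frac{v(n)-v(|j-k|)}2+\beta^2\left(g(j/n)+g(k/n)+\tfrac32\right)+o(1)\label{cov}\\
&=\beta^2\log\frac n{1+|j-k|}+O(1).\notag
\end{align}
In particular, for fixed $p>0$ and $1\leq N\leq n$,
\begin{equation}\label{mom}
\EE\sum_{k=0}^ne^{pY_{n,k}}\leq Cn^{1+p^2\beta^2/2},\qquad\Var(\bar S_n-\bar S_N)\leq\beta^2\log\frac nN+C .
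\end{equation}
Let $\mathcal M_n$ be the measure associated with the field $x\mapsto Y_{n,\lceil nx\rceil}$. If $\beta^2<2$, then (\ref{cov}) shows that points 2) and 3) of Lemma \ref{Lgmc} apply to it.

\begin{lemma}\label{Lsum}
Let Hypothesis A3 hold with $\beta^2<2$, and let $\kappa\geq0$. Compute $r_k$ for the sequence $S_k+\kappa v(k)$ in place of $S_k$. Then $\sum r_k^p<\infty$ a.s.\ for every $p>1$.
\end{lemma}

\textbf{Proof}. We may take $p<2/\beta^2$. For $n=2^i\geq4$, keep in the denominator of $r_k$ only the terms with indices in $(n/4,n/2]$. This gives
\[
\sum_{n/2<k\leq n}r_k^p\leq C\mathcal M_n\big((\tfrac14,\tfrac12]\big)^{-p}\cdot n^{-p(1+\beta^2/2)}\sum_{k=0}^ne^{pY_{n,k}}.
\]
By (\ref{mom}), the expression after the dot has mean at most $Cn^{-(p-1)(1-p\beta^2/2)}$. Also $\EE\mathcal M_n((\frac14,\frac12])^{-1}\leq C$. By Markov's inequality and the Borel--Cantelli lemma, the left-hand side is a.s.\ at most $n^{-c}$ for all large $i$. $\square$

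\medskip
Finally, for $0<\lambda\leq1$ define $\QQ=\QQ_{n,\lambda}$ by $d\QQ=A_n^{-\lambda}d\PP/\EE A_n^{-\lambda}$. Put $\mu_k:=\EQ[a_k/A_n]$ and $\bar\mu_k:=\sum_{k\leq j\leq n}\mu_j$.

\begin{lemma}\label{Lloc}
1) Let Hypothesis A3 or A4 hold, and let $\rho\in(0,1)$. There is a constant $C_\rho$ such that, for all $n$ and all $\lambda,\delta\in(0,1]$,
\[
\QQ\left(A_n^\delta\leq C_\rho\Theta\right)\geq\frac{1-\rho}4,\qquad\Theta:=\EE\Big(\sum_{k=0}^\infty e^{-S_k-\lambda\rho v(k)/2}\Big)^\delta .
\]

2) Under Hypothesis A4, $\bar\mu_k\leq\rho+\sum_{j\geq k}\exp(-\lambda^2\rho^2v(j)/8)$ for all $\rho>0$.
\end{lemma}

\textbf{Proof}. Under either hypothesis,
\[
\Cov(S_j,S_k)=\tfrac12\left(v(j)+v(k)-v(|j-k|)\right)\geq\tfrac12v(\min(j,k))-C_0,
\]
and under Hypothesis A4 we may take $C_0=0$. Gaussian integration by parts gives
\begin{equation}\label{drift}
m_k:=\EQ S_k=\lambda\sum_{j=0}^n\mu_j\Cov(S_j,S_k)\geq\tfrac12\lambda\bar\mu_kv(k)-C_0 .
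\end{equation}
The function $A_n^{-\lambda}$ is log-concave in $(S_1,\ldots,S_n)$, so Lemma \ref{LH} applies to $\QQ$.

1) Let $l$ be the last index with $\bar\mu_l\geq\rho$. Then $\EQ[A_l/A_n]\geq1-\rho$. So $A_l\geq(1-\rho)A_n/2$ with $\QQ$-probability at least $(1-\rho)/2$. Apply Lemma \ref{LH} to the convex function $\Psi(x)=(\sum_{k\leq l}e^{-x_k-m_k})^\delta$. Together with (\ref{drift}) it gives $\EQ A_l^\delta\leq e^{C_0}\Theta$. Markov's inequality completes the argument.

2) If $\bar\mu_j>\rho$, take $\delta=\lambda\rho/2$. By Lemma \ref{LH} and (\ref{drift}),
\[
\mu_j\leq\EQ\min(1,a_j)\leq\EQ e^{-\delta S_j}\leq e^{-\delta m_j+\delta^2v(j)/2}\leq e^{-\lambda^2\rho^2v(j)/8}.
\]
The remaining $\mu_j$ sum to at most $\rho$. $\square$

\section{Proof of the main results}

\textbf{Proof of Theorem \ref{T1}}. Point 1) is contained in Lemma \ref{LU}. If $A_n$ is bounded, then $\sum_{n\geq1}r_n\leq\sup_n\log A_n<\infty$, and $h>0$ by (\ref{low}). So assume that $A_n\to\infty$.

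\emph{The case $\gamma<1$.} Put $p:=1+q$. By Lemma \ref{LU}, $h_n\to h=\lim U_n$, and $h>0$ if $\sum r_n^p<\infty$. Suppose, for a contradiction, that $h>0$ and $\sum r_n^p=\infty$. For $t>0$ let
\[
\chi(t):=t^{-\gamma}-\sum_{k\geq1}f_k(t-A_{k-1})_+^{-\gamma}=t^{-\gamma}-D_0(t)-\sum_{k\geq1}e_k(t),
\]
where we used (\ref{id}). By Lemma \ref{LU}, $\chi$ is integrable and $\int\chi=bU_0-b(U_0-h)=bh$.

For $y<T$ we have $\int_y^T(T-t)^{-q}(t-y)^{-\gamma}dt=b$. Therefore
\[
\int_0^\infty(T-t)_+^{-q}\chi(t)\,dt=bR_j\qquad\text{for all }T\in(A_{j-1},A_j].
\]
Put $T=A_{j-1}+ua_j$, multiply by $1-2u$ and integrate over $u\in(0,1)$. The result is
\begin{equation}\label{zero}
\int_0^\infty\chi(t)\,\kappa\Big(\frac{A_{j-1}-t}{a_j}\Big)dt=0,\qquad\kappa(x):=\int_0^1(1-2u)(x+u)_+^{-q}du .
\end{equation}
The function $\kappa$ is continuous, vanishes for $x\leq-1$, is positive for $x\geq0$, and satisfies $\kappa(x)\sim qx^{-p}/6$ as $x\to\infty$.

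Fix $L$ so large that $\int_0^L\chi\geq bh/2$. As $j\to\infty$, uniformly in $t\leq L$, the factor $\kappa$ in (\ref{zero}) equals $(1+o(1))\kappa(A_{j-1}/a_j)$. Moreover $\kappa(A_{j-1}/a_j)\geq cr_j^p$. Hence, for all large $j$,
\[
c\,h\,r_j^p\leq\int_L^{A_j}|\chi(t)|\Big(\frac{a_j}{A_j+a_j-t}\Big)^pdt,
\]
with $c$ not depending on $L$.

Sum this over a distant set $J$ from Lemma \ref{Lcap}. For fixed $t$, let $k$ be the first element of $J$ with $A_k>t$. The fraction is at most $1$ for $j=k$, and at most $a_j/(A_j-A_k)$ for $j>k$. We obtain $ch/2\leq(1+C_p)\int_L^\infty|\chi|$, which is false for large $L$.

\emph{The case $\gamma>1$, $\sum r_n^\gamma=\infty$.} Here $h=\lim R_n$. Fix $m$. Since $N_m(t)\to R_m$ as $t\to\infty$, (\ref{id}) gives, for all large $j$,
\[
\sum_{k=m+1}^jf_k\Big(\frac{a_j}{A_j-A_{k-1}}\Big)^\gamma\geq\frac{R_m}2\,r_j^\gamma .
\]
Summing over a distant set $J$ from Lemma \ref{Lcap}, we get $C_\gamma(R_m-h)\geq R_m/4$. Letting $m\to\infty$ shows that $h=0$.

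\emph{The case $\gamma>1$, $\sum r_n^\gamma<\infty$.} Fix $K>1/(\gamma-1)$. For $t\geq A_1$ define
\[
\ell(t):=\max_{l\geq0:\,A_l\leq t}a_l\left(1-s_l(t)\right)^K,\qquad\text{where}\quad1-s_l(t)=\frac{a_l}{t-A_{l-1}}.
\]
We claim that
\begin{equation}\label{win}
\PE\left(\zeta<\infty,\ t-\ell(t)\leq A_\zeta\leq t\right)\leq CN_0(t)\Big(\frac{\ell(t)}{t-1}\Big)^\gamma,
\end{equation}
with $C$ not depending on the law of $W_0$.

Write $\ell=\ell(t)$ and $s_l=s_l(t)$. Let $i\geq1$ be the first index with $A_i\geq t-\ell$. We may assume that $A_i\leq t$. By (\ref{rec}), the probability in (\ref{win}) is at most
\[
N_{i-1}(t)\leq N_0(t)\prod_{l=1}^{i-1}G(s_l).
\]
If $A_l\leq t$ and $a_l\geq t-A_l$, then $1-s_l\geq1/2$, and so $a_l\leq2^K\ell$. It follows that $t-A_{i-1}\leq(1+2^K)\ell$, and that $s_l\geq(1+2^K)^{-1}$ for $1\leq l<i$. On this range of $s$ we have $G(s)\leq s^\gamma e^{C(1-s)^2}$.

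The definition of $\ell$ gives $(1-s_l)^{K+1}\leq\ell/(t-A_{l-1})$. Consequently,
\[
\sum_{l=1}^{i-1}(1-s_l)^2\leq\int_\ell^\infty(\ell/x)^{1/(K+1)}\frac{dx}x=K+1 .
\]
Since $\prod_{l=1}^{i-1}s_l=(t-A_{i-1})/(t-1)$, this proves (\ref{win}).

Each function $a_l(1-s_l(t))^K$ is nonincreasing and $K$-Lipschitz on $[A_l,\infty)$. Let $y=A_j$ and $0\leq t-y\leq\ell(y)/(2K+2)$. Any new index $l$ with $y<A_l\leq t$ has $a_l\leq t-y$, so $t-y\leq\ell(t)\leq\ell(y)$. Therefore
\[
\int I\{t-\ell(t)\leq A_j\leq t\}\frac{dt}{\ell(t)}\geq\frac1{2K+2}\qquad(j\geq1).
\]
Integrating (\ref{win}) against $dt/\ell(t)$, we obtain
\[
\PE(\zeta<\infty)\leq C\int_{A_1}^\infty N_0(t)\,\ell(t)^{\gamma-1}(t-1)^{-\gamma}dt .
\]
This integral converges even without the factor $N_0$, because
\[
\int_{A_1}^\infty\ell(t)^{\gamma-1}t^{-\gamma}dt\leq\sum_la_l^{\gamma-1}A_l^{-\gamma}\int_0^\infty(1+x/a_l)^{-K(\gamma-1)}dx\leq C\sum_lr_l^\gamma .
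\]
If $W_0=w$, then $N_0(t)=(1-1/t)^w$. By dominated convergence, every sufficiently large initial population survives with positive probability. The same is true in the environment $(X_2,X_3,\ldots)$, for which the series still converges. As $W_1$ takes arbitrarily large values, $h>0$. $\square$

\medskip
\textbf{Proof of Theorem \ref{T2}}. Theorem \ref{T1} and Lemma \ref{Lsum} show that $h>0$ a.s., which gives point 2). Now let $\gamma<1$. We have $A_n=e^{-Y_{n,0}}\sum_{k=0}^ne^{Y_{n,k}}$. Apply the Borel--Cantelli lemma along $n=2^i$, using $\Var Y_{n,0}=O(\log n)$, (\ref{mom}) and $\EE\mathcal M_n((0,1])^{-1}\leq C$. With the monotonicity of $A_n$ this gives $A_n=n^{1+\beta^2/2+o(1)}$ a.s., and the quenched statement follows.

For the annealed statement, regard $h_n$ and $U_n$ as functions of $S$. Then
\[
\PP(\zeta>n)=\EE\Big[h_n(S)\,e^{qY_{n,0}}\Big(\sum_{k=0}^ne^{Y_{n,k}}\Big)^{-q}\Big].
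\]
By the Cameron--Martin formula, the factor $e^{qY_{n,0}}$ shifts $Y_{n,k}$ by $qC_n(0,k)$. Since $S_k=Y_{n,0}-Y_{n,k}$, we obtain
\begin{equation}\label{CM}
\PP(\zeta>n)=e^{q^2C_n(0,0)/2}\left(ne^{v(n)/4}\right)^{-q}\EE\left[h_n(S^{(n)})M_n^{-q}\right],
\end{equation}
where
\[
S_k^{(n)}:=S_k+q\left(C_n(0,0)-C_n(0,k)\right),\qquad M_n:=\frac{e^{-v(n)/4}}n\sum_{k=0}^ne^{Y_{n,k}+qC_n(0,k)}.
\]
By (\ref{cov}), the factor before the expectation in (\ref{CM}) is equivalent to a positive multiple of $n^{q^2\beta^2/2-q-q\beta^2/2}=n^{-\theta}$. It remains to prove that the expectation has a finite positive limit.

\emph{Convergence of $M_n$.} Fix $\delta\in(0,1/2)$, and let $M_n^\delta$ be the part of $M_n$ with $k\leq\delta n$. We have
\[
M_n^\delta\leq Cn^{-1-\beta^2/2}\sum_N\Big(\frac nN\Big)^{q\beta^2}e^{\bar S_n-\bar S_N}\sum_{k=0}^Ne^{Y_{N,k}},
\]
where $N$ runs over the powers of two up to $2\delta n$. For small $p>0$, the Cauchy--Schwarz inequality and (\ref{mom}) give
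\begin{equation}\label{small}
\EE(M_n^\delta)^p\leq C\sum_N(N/n)^{p(1+\beta^2/2-q\beta^2-p\beta^2)}\leq C\delta^c,
\end{equation}
because $q\beta^2<1+\beta^2/2$.

By (\ref{cov}), the rest of $M_n$ is an integral with respect to $\mathcal M_n$ of a deterministic weight. This weight converges, uniformly away from $0$, to a positive continuous function. Lemma \ref{Lgmc} and (\ref{small}) therefore show that $M_n$ converges in law to a finite variable $M$. Since $M_n\geq c\mathcal M_n((\frac12,1])$, we also have $\sup_n\EE M_n^{-1}<\infty$. So $M>0$ a.s., and the variables $M_n^{-q}$ are uniformly integrable.

For fixed $m$ and $i\leq m$, (\ref{cov}) shows that $\Cov(S_i,Y_{n,k})\to0$ uniformly in $k\in[\delta n,n]$. Hence, for these $k$, the variable $Y_{n,k}$ is the sum of a term independent of $(S_1,\ldots,S_m)$ and a linear form in $S_1,\ldots,S_m$ whose coefficients tend to zero uniformly. Together with (\ref{small}), this shows that $M_n$ is asymptotically independent of $(S_1,\ldots,S_m)$.

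\emph{Replacing $h_n$ by a local function.} Put $S_k^*:=S_k+qv(k)/2$. By (\ref{cov}), $S_k^{(n)}-S_k^*$ is bounded uniformly in $k\leq n$, and tends to zero for fixed $k$. Lemmas \ref{LU} and \ref{Lsum} give
\[
\sup_{n\geq m}\left(U_m(S^{(n)})-U_n(S^{(n)})\right)\leq C\sum_{k>m}r_k(S^*)^{1+q}\to0\quad\text{a.s.\ as }m\to\infty .
\]
For fixed $m$ and large $n$, the ratio $A_m/A_n$ computed for $S^{(n)}$ is at most $M_n^\delta/M_n$. So it tends to zero in probability.

Next, $U_m$ is a continuous function of $(S_1,\ldots,S_m)$. Indeed, it equals $a_m^q\,\EEE\,u(W_m)$ for a fixed function $u(w)=O(w^q)$, while the law of $W_m$ depends continuously on the environment and has locally bounded mean. Point 2) of Lemma \ref{LU} now gives, for every $\varepsilon>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\PP\left(|h_n(S^{(n)})-U_m(S^*)|>\varepsilon\right)=0 .
\]
Both $h_n$ and $U_m$ are bounded by $w_0$. We conclude that
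\[
\lim_{n\to\infty}\EE\left[h_n(S^{(n)})M_n^{-q}\right]=\EE\Big[\lim_{m\to\infty}U_m(S^*)\Big]\,\EE M^{-q}.
\]
The first factor is positive by Lemmas \ref{LU} and \ref{Lsum}. $\square$

\medskip
In the remaining proofs we use $\Phi_n:=\EE\log A_n$. By stationarity, $\Phi_{n-1}=\EE\log(A_n-1)$. Extending $\{X_n\}$ to a two-sided stationary sequence, we get
\begin{equation}\label{Mol}
\EE\frac1{A_n}\leq\Phi_n-\Phi_{n-1}\leq\EE\frac1{A_n-1}=\EE\frac{e^{X_0}}{A_{n-1}}.
\end{equation}

\textbf{Proof of Theorem \ref{T3}}. The law of the increments of $S$ is invariant under time reversal and under change of sign. So $r_n$ has the law of $1/A_n$, and
\[
n\,\EE\frac1{A_n}=\EE\sum_{k=0}^{n-1}\frac{a_k}{a_k+\dots+a_{k+n}}\geq\EE\frac{A_{n-1}}{A_{2n-1}}=\frac12 .
\]
The covariances of the fields defining $\mathcal M_n$ and $\mathcal M_{2n}$ differ by $O(1)$. Add an independent Gaussian constant to the second field and apply point 1) of Lemma \ref{Lgmc}. This gives $\EE\log\mathcal M_{2n}((0,1])\leq\EE\log\mathcal M_n((0,1])+C$, that is, $\Phi_{2n-1}-\Phi_{n-1}\leq C$. In view of (\ref{Mol}), $\PP(Z_n>0)=\EE A_n^{-1}\asymp n^{-1}$. In particular, $A_n\to\infty$ a.s.

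Put $\lambda_0:=\sqrt2/\beta<1$, and let $0<\delta\leq\lambda_0/2$. We have $(\sum_ke^{Y_{N,k}})^{\lambda_0}\leq\sum_ke^{\lambda_0Y_{N,k}}$, and the last sum has mean at most $CN^2$ by (\ref{mom}). The Cauchy--Schwarz inequality yields
\[
\EE A_N^\delta\leq\left(\EE e^{-2\delta Y_{N,0}}\right)^{1/2}(CN^2)^{\delta/\lambda_0}\leq CN^{\delta^2\beta^2+\sqrt2\beta\delta}.
\]
Fix $\lambda\in(\lambda_0,1]$. Splitting the sum in Lemma \ref{Lloc} into dyadic blocks, we get
\[
\Theta\leq C\sum_{N=2^i}N^{\delta(\delta\beta^2+\sqrt2\beta-\lambda\rho\beta^2)}.
\]
This is finite if $\rho$ is close to $1$ and $\delta$ is small. So there is a constant $C_1$, depending on $\lambda$, such that
\begin{equation}\label{tight}
\EE A_n^{-\lambda}\leq C\,\PP(A_n\leq C_1)\leq CC_1\EE A_n^{-1}.
\end{equation}
If $\gamma<1-\sqrt2/\beta$, we may take $\lambda=1-\gamma$. Then (\ref{low}), (\ref{tight}) and point 1) of Theorem \ref{T1} give $\PP(\zeta>n)\asymp n^{-1}$.

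Now take $\lambda=1$, and let $V_n:=\#\{1\leq k\leq n:r_k\geq1/C_1\}$. By (\ref{tight}), $\PP(r_k\geq1/C_1)\geq c/k$, so $\EE V_n\geq c\log n$. On the other hand,
\[
V_n\leq C_1\log A_n\leq C_1\Big(\log(n+1)+\max_{k\leq n}|S_k|\Big),
\]
so $V_n/\log n$ is bounded in $L^2$. If $r_n\to0$ a.s., then $V_n$ would be a.s.\ bounded and $\EE V_n$ would be $o(\log n)$. Thus $\PP(r_n\to0)<1$.

The event $\{A_n\to\infty,\ r_n\to0\}$ is shift invariant. The Gaussian sequence $\{X_n\}$ is ergodic, because its covariance $\frac12(v(k+1)-2v(k)+v(k-1))$ tends to zero. Therefore $\limsup r_n>0$ a.s., and Lemma \ref{Lkill} shows that $\zeta<\infty$ a.s. $\square$

\medskip
\textbf{Proof of Theorem \ref{T4}}. By (\ref{low}), it suffices for the first statement to prove that $\EE R_n\leq C\EE A_n^{-1}$.

Hypothesis A4 implies $v(k)\geq ck^{2\alpha}$. Apply point 1) of Lemma \ref{Lloc} with $\rho=1/2$ and $\delta=\lambda/4$. Then $\Theta\leq\sum_ke^{-\lambda^2v(k)/32}\leq C\lambda^{-1/\alpha}$, and hence
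\[
\EE A_n^{-2\lambda}=\EE A_n^{-\lambda}\cdot\EQ A_n^{-\lambda}\geq c\lambda^{4/\alpha}\EE A_n^{-\lambda}.
\]
Let $x=2^i$ with $i\geq1$, and put $u:=\log x$. Iterating the last bound gives
\begin{equation}\label{iter}
\EE A_n^{-1/x}\leq e^{Cu^2}\EE A_n^{-1}.
\end{equation}
We shall prove that, for $\QQ=\QQ_{n,1/x}$, all $n$ and all $x\geq x_0$,
\begin{equation}\label{goal}
\EQ\left[R_n;\log A_n>x\right]\leq Ce^{-u^3}.
\end{equation}
This suffices. Indeed, (\ref{iter}) and (\ref{goal}) give
\[
\EE[R_n;x<\log A_n\leq2x]\leq Ce^{Cu^2-u^3}\EE A_n^{-1},
\]
which is summable over $x=2^i$, and $\PP(\log A_n\leq2x_0)\leq e^{2x_0}\EE A_n^{-1}$.

\emph{Step 1: the walk goes down early.} Put $w:=u^4$ and $N:=\min(n,\lfloor e^w\rfloor)$. Point 2) of Lemma \ref{Lloc} with $\rho=e^{-u^3}$ gives $\bar\mu_{N+1}\leq2e^{-u^3}$ for large $x$. Hence $\QQ(A_N<A_n/2)\leq4e^{-u^3}$. On the event $\{A_N\geq A_n/2,\ \log A_n>x\}$ we have $\min_{k\leq N}S_k<-x/2$.

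\emph{Step 2: the walk seldom comes close to a level without crossing it.} Let $m:=\lceil u^{7/\alpha}\rceil$. For $k\geq m$ put $\psi(j):=w\max(0,1-|j-k|/m)$. The Fourier transform of the increments of $\psi$ is bounded by $Cw\min(m|\omega|,1/(m|\omega|))$. By the spectral representation, there is a centred variable $\xi$, jointly Gaussian with $S$, such that $\Cov(\xi,S_j)=\psi(j)$ for all $j$ and
\[
\Var\xi\leq Cw^2\int_{-\pi}^\pi\min\left(m|\omega|,\frac1{m|\omega|}\right)^2\frac{d\omega}{\varphi(\omega)}\leq Cw^2m^{-2\alpha}\leq Cu^{-6}.
\]
For $t>0$ we have $A_n(S-t\psi)\geq A_n(S)$. So the Cameron--Martin formula gives $\EQ e^{-t\xi}\leq e^{t^2\Var\xi/2}$, whence $\QQ(\xi<-1)\leq e^{-cu^6}$.

Let $y$ be real, and let $B$ be an event determined by $S_0,\ldots,S_{k-m}$. Using the same formula and the bound $A_n(S-\psi)\leq e^wA_n(S)$, we find
\[
\QQ(B,\,S_k<y)\geq e^{-w/x-1-\Var\xi/2}\,\QQ(B,\,S_k<y+w,\ \xi\geq-1).
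\]
Thus, for large $x$,
\begin{equation}\label{miss}
\QQ(B,\,S_k<y+w)\leq3\QQ(B,\,S_k<y)+e^{-cu^6}.
\end{equation}

Go through the indices $k\in[m,N]$ of one residue class modulo $m$ in increasing order, stopping if $S_k<y$. Let $V$ be the number of indices with $y\leq S_k<y+w$ met before stopping or reaching the end. In (\ref{miss}) take for $B$ the event that, before $k$, we have not stopped and have met exactly $l$ such indices. Summing over $k$ gives
\[
\QQ(V>l)\leq3\QQ(V=l)+Ne^{-cu^6}.
\]
By induction, $\QQ(V>l)\leq(3/4)^l+Ne^{-cu^6}$.

Put $L:=\lfloor\sqrt x/6\rfloor$, $y_i:=-3i\sqrt x$ and $\tau_i:=\min\{k:S_k<y_i\}$. Apply the last bound with $l=\lceil w\rceil$ to all residue classes and to the levels $y_1,\ldots,y_L$. Outside an event of $\QQ$-probability at most $e^{-u^3}$, for each $i\leq L$ there are at most $m(\lceil w\rceil+1)$ indices $k<\min(\tau_i,N+1)$ with $S_k<y_i+w$.

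\emph{Step 3: extinction.} Suppose that $\log A_n>x$ and that neither exceptional event of Steps 1 and 2 occurs. Then $\tau_i\leq N$ for all $i\leq L$, and
\[
1/r_{\tau_i}\leq1+m(\lceil w\rceil+1)+Ne^{-w}\leq u^K
\]
for a constant $K$.

If $a_k>e^{\sqrt x}A_{k-1}$ for some $1\leq k\leq N$, then (\ref{mean}) gives
\[
R_n\leq\EEE T_k\leq CA_{k-1}/a_k\leq Ce^{-\sqrt x}.
\]
Otherwise, for $i<L$,
\[
A_{\tau_i}\leq2e^{\sqrt x}A_{\tau_i-1}\leq2e^{\sqrt x+w-y_i}\leq\tfrac14e^{-y_{i+1}}\leq\tfrac14A_{\tau_{i+1}},
\]
and $A_{\tau_1}\geq4$. Lemma \ref{Lkill} then gives $R_n\leq Cu^{K\gamma}\exp(-cu^{-K\gamma}L)$. In both cases $R_n\leq e^{-u^3}$ for large $x$. This proves (\ref{goal}).

\emph{The case $v(n)=\sigma^2n^{2H}$.} Here $\Phi_n=\EE\max_{k\leq n}(-S_k)+O(\log n)\sim c_Hn^H$ with $c_H>0$. So (\ref{Mol}) and monotonicity give $\EE A_n^{-1}\leq Cn^{H-1}$.

For the lower bound take $\QQ=\QQ_{n,1}$ and choose $H'$ with $\max(0,2H-1)<H'<H$. Point 2) of Lemma \ref{Lloc} with $\rho=k^{-H'}$ gives $\bar\mu_k\leq Ck^{-H'}$. Gaussian integration by parts yields
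\[
\EQ X_0=\sum_{j=1}^n\mu_j\Cov(X_0,S_j)\leq C\sum_{j=1}^n\mu_jj^{2H-1}\leq C .
\]
By Lemma \ref{LH}, $\EQ e^{X_0}\leq C$. So (\ref{Mol}) gives $\Phi_{n+1}-\Phi_n\leq C\EE A_n^{-1}$. Using monotonicity once more,
\[
n\,\EE A_n^{-1}\geq c(\Phi_{2n}-\Phi_n)\geq cn^H
\]
for large $n$. $\square$

\end{document}
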